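\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bnum}{\begin{enumerate}[{\rm(i)}]}
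\newcommand{\enum}{\end{enumerate}}

\begin{document}

\title{Resurgence of star-exponentials\\ on the complex symplectic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The star-exponential $\exp(t\hbar^{-1}P)$ was constructed by Dito and Schapira as a germ at $t=0$, whose Borel transform converges near the origin. Let $P$ be a polynomial Hamiltonian on $T^*\C$, superquadratic and non-degenerate at infinity. We prove that this Borel transform continues analytically, in the time and in the Borel variable, along every rectifiable path which avoids an explicit countable union of curves. Thus the semiclassical expansion of the evolution operator is resurgent. This applies to all anharmonic oscillators and to generic polynomials of any degree $\geq3$. For Schr\"odinger operators with generic data we obtain endless continuability in the strict sense. Apart from the contribution of finitely many energy levels, the singularities are then given by actions of complex classical trajectories.
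\end{abstract}

\section*{Introduction}

In deformation quantization, the evolution operator of a Hamiltonian $P$ is replaced by the star-exponential $\exp(t\hbar^{-1}P)$ of \cite{BFFLS}, which is heuristically a Feynman path integral. Dito and Schapira \cite{DS} constructed an algebra of analytic symbols containing it. Its symbol has the form $e^{S/\hbar}a$, where $S$ is the action of one short classical trajectory and $a$ is a power series in $\hbar$, in general divergent. Their construction is local: the time is small, and the Borel transform of $a$ is only known near the origin.

The path integral predicts much more. According to Balian and Bloch \cite{BB} and to Voros \cite{V}, the Borel transform should continue analytically, with singularities governed by the other complex trajectories. In the terminology of \'Ecalle \cite{E}, the series $a$ should be resurgent. Kontsevich and Soibelman \cite{KoS} expect this for a large class of path integrals with holomorphic Lagrangian boundary conditions, resurgence meaning that the Borel transform continues along the paths which avoid a countable set.

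Several related results are known. Series whose Borel transforms have an algebraic singular locus are stable under star-products \cite{GGS,LSS}, but this does not reach exponentials. At a fixed energy the problem concerns an ordinary differential equation. There, Simpson \cite{Si1,Si2} continued the Laplace transform of the transport matrix for generic connections, and Nikolaev \cite{N} proved the resurgence of WKB solutions of Schr\"odinger equations. For the time-dependent problem, apart from solvable models such as \cite{T}, we only know of formal and numerical evidence \cite{F,LLT}.

In this paper we prove the resurgence of star-exponentials in one degree of freedom, for all polynomial Hamiltonians which are superquadratic and non-degenerate at infinity (Theorem~\ref{th:main}). The order of the operator and the critical points of the Hamiltonian are arbitrary. The continuation holds in the time as well, so that the restriction to small $t$ disappears. The exceptional set is described by the Legendre transforms of the periods of the energy curves. For Schr\"odinger operators with generic data, and for the symmetric double well, we prove more: only finitely many singular points are met along paths of bounded length, and outside finitely many energy levels they come from complex trajectories with the prescribed duration and boundary conditions (Theorem~\ref{th:schr}). We do not prove that all these points are singular, nor any growth estimate at infinity.

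The proof runs as follows. As in \cite{DS}, the exponential is the Laplace transform of the resolvent $(s-P)^{-1}$. Following Simpson, we expand the resolvent in iterated integrals and move the chains of integration. As in the work of Sauzin and Kamimoto on convolution products \cite{Sa,KaS}, we move them by a flow whose estimates do not depend on the dimension. The new difficulty is that the energy $s$ has to move too, as it does in the exact steepest descent method \cite{AKT}. It may then wind around the singular levels, or approach them while infinitely many periods become small. We construct a flow which moves $s$ only when the other variables are nearly critical, and thus define a homology class on the energy curve. A change of this class takes a time proportional to its size. Together with the regularity of the Picard--Fuchs equation, this confines $s$ to a compact set of regular values.

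\section{Symbols}

\subsubsection*{The star-exponential and its Borel transform}

We endow $\C[x,u,\hbar]$ with the product
$f\star g=\sum_k\frac{\hbar^k}{k!}\,\partial_u^kf\,\partial_x^kg$.
For $P=p(x,u)+\hbar q(x,u,\hbar)$ in this algebra, the total symbol of the star-exponential of \cite{DS} is
\[
\Exp=\sum_{n\geq0}\frac{t^n}{n!\,\hbar^n}P^{\star n}\in\C[x,u,\hbar,\hbar^{-1}][[t]].
\]
By the equation $\hbar\partial_t\Exp=P\star\Exp$, the $t$-derivative of $\hbar\log\Exp$ is a polynomial in $x,u,\hbar$ and in the $x$-derivatives of $\hbar\log\Exp$. Hence this series has no negative power of $\hbar$, and
\[
\Exp=e^{S/\hbar}a,\qquad a=\sum_{k\geq0}a_k\hbar^k,\qquad
\partial_tS=p(x,u+\partial_xS),\quad S|_{t=0}=0.
\]
The Borel transform $f\mapsto\widehat f$ replaces $\hbar^k$ with $\xi^k/k!$ for $k\geq0$, and with $0$ for $k<0$. We fix a point $(x_0,u_0)\in\C^2$ and denote by $F(t,\xi)$ the Borel transform of $\Exp$ at this point. By the binomial formula,
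\begin{equation}\label{eq:shift}
F(t,\xi)=\widehat a\bigl(t,\xi+S(t)\bigr).
\end{equation}
Continuing $F$ is thus the same as continuing $\widehat a$.

\begin{definition}\label{def:super}
We say that $P$ is \emph{superquadratic} if there exist integers $r,d\geq2$ with $\kappa:=1/r+1/d<1$ and a polynomial $\varphi(x)$ such that:
\bnum
\item $p(x,\varphi'(x)+v)=\sum_{j/d+k/r\leq1}c_{jk}x^jv^k$, and the polynomial $\sum_{j/d+k/r=1}c_{jk}v^k$ has $r$ distinct non-zero roots,
\item either $\varphi=0$ or $\deg\varphi'>d/r$,
\item $\deg_uq<r$.
\enum
\end{definition}

\begin{example}\label{ex:super}
The following polynomials are superquadratic. By (iii), they remain so when quantized in the Weyl ordering.
\bnum
\item $u^2-V(x)$, for any $V$ of degree $\geq3$.
\item Any polynomial of degree $\geq3$ whose leading form is a product of pairwise non-proportional linear factors, none proportional to $x$ or $u$.
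\item $-\frac12(x-u)^2+V(x+u)$, for any $V$ of degree $r\geq3$. This is an anharmonic oscillator in the holomorphic representation. Take $d=2$ and $\varphi=-x^2/2$.
\enum
\end{example}

From now on, $P$ is superquadratic.

\subsubsection*{The curves $\Sigma_s$ and the set $\Omega$}

Let $\Sigma_s=\{p=s\}$ and let $\pi\colon\Sigma_s\to\C$ be the projection $(x,u)\mapsto x$. We write $z$ for a variable point of the target. Set $\lambda=(u-u_0)dx$. On the $r$ sheets, $\lambda=\lambda_i(s,z)dz$, and we put $\lambda_{ij}=\lambda_i-\lambda_j$.

Let $T_s$ be the set of \emph{turning points}, the zeros of the discriminant $\prod_{i\neq j}\lambda_{ij}$, and let
\[
X_s=T_s\cup\{z;\ p(z,u_0)=s\}\cup\{x_0\}.
\]
Definition~\ref{def:super} has the following consequences. The discriminant and $p(z,u_0)-s$ are non-constant polynomials in $z$ whose leading coefficients do not depend on $s$, and their roots are $O(|s|^{1/d})$ as $s\to\infty$. For $s$ bounded and $z\to\infty$, each $\lambda_i$ and each $\lambda_{ij}$, $i\neq j$, is a Puiseux series whose leading term has positive degree and does not depend on $s$.

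Let $\Theta$ be the finite set of energies $s$ at which the cardinality of $X_s$ is not maximal, and let $B=\C\setminus\Theta$. For $s\in B$ we have $x_0\notin T_s$ and $s\neq p(x_0,u_0)$. Over $B$, the points of $X_s$ are distinct locally holomorphic algebraic functions $e_k(s)$. Near $z=e_k(s)$, the functions $\lambda_i$ and $\lambda_{ij}$ are bounded and vanish nowhere else. Each of them therefore has the form
\begin{equation}\label{eq:local}
(z-e_k(s))^{m/r!}\times\text{unit},\qquad m\geq0,
\end{equation}
the unit being holomorphic in $s$ and $(z-e_k(s))^{1/r!}$.

The lattices $\Gamma_s=H_1(\Sigma_s,\pi^{-1}X_s;\Z)$ form a local system on $B$. The \emph{period} $Z_\gamma(s)=\int_\gamma\lambda$ of a flat section is holomorphic. Each of its determinations has a limit $Z_\gamma(b)$ at $b\in\Theta$ (Lemma~\ref{le:growth}).

\begin{definition}\label{def:omega}
A class $\gamma\in\Gamma_s$ is \emph{admissible} if it is the sum of a sequence of paths with the following properties. The first one starts above $x_0$. The end of each path and the origin of the next one lie above the same turning point. The last one ends on the line $u=u_0$ or above a turning point.

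We denote by $\Omega$ the set of $(t,\xi)\in\C^2$ such that, for some admissible $\gamma$,
\begin{enumerate}[{\rm(a)}]
\item either $t=Z_\gamma'(s)$ and $\xi=Z_\gamma(s)-ts$ for some $s\in B$,
\item or $\xi=Z_\gamma(b)-tb$ for some $b\in\Theta$.
\end{enumerate}
We denote by $\cT$ the set of finite limits at $s=\infty$ of the functions $\varphi(e_k(s))/s$. It is finite, and $\cT=\{0\}$ if $\varphi=0$.
\end{definition}

If $\gamma$ is a single path ending on $u=u_0$, then $Z_\gamma'=\int_\gamma dx/\partial_up$. In this case (a) says that $\gamma$ is a complex trajectory of duration $t$ between the lines $x=x_0$ and $u=u_0$, with action $-\xi$. Paths broken above turning points occur in the same way in \cite{Si2}.

All paths in this paper are rectifiable.

\begin{theorem}\label{th:main}
Let $P$ be superquadratic and let $(x_0,u_0)\in\C^2$. The series $F$ converges near $0$. It continues analytically along every path in $(\C\setminus\cT)\times\C$ which starts close enough to $0$ and avoids $\Omega$. For each $t\notin\cT$, the set $\Omega_t=\{\xi;\ (t,\xi)\in\Omega\}$ is countable.

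In particular, for small $t\neq0$, the Borel transform of the amplitude $a(t,x_0,u_0,\hbar)$ continues along every path which avoids $\Omega_t+S(t)$.
\end{theorem}

The proof will be completed in Section~\ref{sec:flow}.

\subsubsection*{The resolvent}

Let $\cC$ be a circle surrounding $\Theta$. We run through it $r!$ times, so that the roots $\lambda_i(s,x_0)$ may be numbered continuously along it. Set $Y=\{(s,z);\ s\in B,\ z\notin T_s\}$.

Let $M_n$ be the complex manifold whose points consist of $s\in B$, a numbering of the sheets at $z_0=x_0$, points $z_1,\dots,z_n$, and homotopy classes of paths from $z_{k-1}$ to $z_k$ in $\C\setminus T_s$. The functions $s,z_1,\dots,z_n$ are local coordinates on it. A word $\bi=(i_1,\dots,i_n)$ in the letters $1,\dots,r$ defines holomorphic functions on $M_n$:
\[
w_k=\int_{z_{k-1}}^{z_k}\lambda_{i_k}dz,\qquad g=w_1+\dots+w_n.
\]
Let $(t_0,\xi_0)$ be close to $0$ and let $\delta>0$ be small. For $s\in\cC$, $\theta\in\R/2\pi\Z$ and $0=\sigma_0\leq\sigma_1\leq\dots\leq\sigma_n=1$, solve
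\begin{equation}\label{eq:initial}
z'(\sigma)=\frac{\xi_0+t_0s+\frac\delta4e^{i\theta}}{\lambda_{i_k}(s,z(\sigma))}
\quad\text{on }[\sigma_{k-1},\sigma_k],\qquad z(0)=x_0,
\end{equation}
and put $z_k=z(\sigma_k)$. This defines a chain $\cZ$ of dimension $n+1$ in $M_n$, whose boundary lies in the hypersurfaces $z_k=z_{k-1}$.

\begin{lemma}\label{le:dyson}
On a neighborhood of $0$ we have $F=\sum F_{\bi,l}$, where $\bi$ ranges over the words of length $n\geq1$ and $0\leq l\leq n\deg_\hbar P$. The derivatives of $F_{\bi,l}$ of order $\leq l$ are bounded there by $C^n/n!$. For $0\leq j\leq l$ and $(t,\xi)$ near $(t_0,\xi_0)$,
\begin{equation}\label{eq:integral}
\partial_t^j\partial_\xi^{l-j}F_{\bi,l}
=\frac{\pm1}{(2i\pi)^2r!}\int_{\cZ}\frac{s^j\beta_{\bi,l}\,ds\,dz_1\cdots dz_n}{g-ts-\xi}.
\end{equation}
Here $\beta_{\bi,l}$ is holomorphic on $M_n$, and is bounded by $C^n$ as long as the $(s,z_k)$ stay in a fixed compact subset of $Y$.
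\end{lemma}

\begin{proof}
Let $R=\sum_kR_k\hbar^k$ be the $\star$-inverse of $s-P$. The $R_k$ are rational in $s$ with a pole at $p(x,u)$ only, and $R=\sum P^{\star n}s^{-n-1}$ at infinity. Hence $\Exp=\frac1{2i\pi r!}\int_\cC e^{ts/\hbar}R\,ds$ at $(x_0,u_0)$, and
\begin{equation}\label{eq:radon}
F(t,\xi)=\frac1{2i\pi r!}\int_\cC\widehat R(s,\xi+ts)\,ds
\end{equation}
as formal series.

The series $\psi(z)=R(s,z,u_0,\hbar)$ solves $(s-P(z,u_0+\hbar\partial_z,\hbar))\psi=1$, an equation of order $r$ with constant leading coefficient. Write it as a first order system for the $(u_0+\hbar\partial_z)^k\psi$, $k<r$, and diagonalize the companion matrix at $\hbar=0$ by the Vandermonde matrix. We get $\psi=\sum\psi_i$ with
\[
(\lambda_i-\hbar\partial_z)\psi_i=\beta_i+\hbar\sum_j\beta_{ij}\psi_j .
\]
The $\beta_i$ and the coefficients of $\beta_{ij}$ are algebraic functions, locally holomorphic on $Y$, and $\beta_{ij}$ is a polynomial in $\hbar$ of degree $\leq\deg_\hbar P$.

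In the coordinate $w=\int\lambda_idz$, the operator $\lambda_i-\hbar\partial_z$ is $\lambda_i(1-\hbar\partial_w)$. Its formal inverse is thus $f\mapsto\hbar^{-1}\int_{w\geq0}e^{-w/\hbar}f\,dz$, where $w$ is counted from the point of evaluation and the integral is expanded at $w=0$. By iteration,
\[
\psi(x_0)=\sum_\bi\frac1\hbar\int_{w_k\geq0}e^{-g/\hbar}
\beta_{i_1i_2}(z_1)\cdots\beta_{i_{n-1}i_n}(z_{n-1})\beta_{i_n}(z_n)\,dz_1\cdots dz_n .
\]
Let $\beta_{\bi,l}$ be the coefficient of $\hbar^l$ in the product, and write $\beta_{\bi,l}\,dz_1\cdots dz_n=\widetilde\beta_{\bi,l}(s,w)\,dw_1\cdots dw_n$. Then $\widehat R(s,\zeta)=\sum\partial_\zeta^{-l}R_{\bi,l}$, where primitives are taken from $\zeta=0$ and
\[
R_{\bi,l}(s,\zeta)=\zeta^{n-1}\int\widetilde\beta_{\bi,l}\bigl(s,(\zeta(\sigma_k-\sigma_{k-1}))_k\bigr)\,d\sigma_1\cdots d\sigma_{n-1}.
\]
For $s\in\cC$ and $\sum|w_k|$ small, all the $z_k$ stay close to $x_0$. Hence $|R_{\bi,l}|\leq C^n/n!$ on a disc which does not depend on $n$. Define $F_{\bi,l}$ by inserting $\partial_\zeta^{-l}R_{\bi,l}$ in \eqref{eq:radon}. The bounds follow. On $\cZ$ we have $w_k=g\cdot(\sigma_k-\sigma_{k-1})$, so that \eqref{eq:integral} is Cauchy's formula in the variable $g$.
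\end{proof}

\section{The periods}

\begin{notation}
The letter $K$ denotes a compact subset of $B$. Constants $C_K$ may depend on $K$, whereas constants $C,c$ do not. For $s\in B$, $D(s)$ is the closed disc with center $s$ and radius $\eps_0\operatorname{dist}(s,\Theta)$, where $\eps_0\leq1/12$ is fixed in the next lemma. If $D$ is a disc, $kD$ is the concentric disc with $k$ times its radius.
\end{notation}

\subsubsection*{The maps $\Phi_{s,s'}$}

The weights $\chi_k(s,z)=|z-e_k(s)|^{-2}/\sum_j|z-e_j(s)|^{-2}$ of Shepard's interpolation are smooth for $z$ in the Riemann sphere. We set
\[
\Phi_{s,s'}(z)=z+\sum_k\chi_k(s,z)\bigl(e_k(s')-e_k(s)\bigr),\qquad
H(s,z)=\sum_k\chi_k(s,z)e_k'(s).
\]
Note that $\Phi_{s,s'}$ is holomorphic in $s'$ and that $H(s,x_0)=0$.

\begin{lemma}\label{le:phi}
If $\eps_0$ is small enough, the following holds for all $s\in B$.
\bnum
\item For $s'\in6D(s)$ we have $|d\Phi_{s,s'}-\mathrm{id}|\leq1/2$. Thus $\Phi_{s,s'}$ is a diffeomorphism of $\C$ which sends $e_k(s)$ to $e_k(s')$.
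\item For $s'\in3D(s)$ and $\mu$ one of the $\lambda_i,\lambda_{ij}$, we have $|\mu(s',\Phi_{s,s'}(z))|\leq C|\mu(s,z)|$.
\enum
\end{lemma}

\begin{proof}
Let $f$ be holomorphic without zeros on the unit disc, and either constant or taking each value at most $m$ times. The image of $\log f$ contains no disc of radius $>\pi m$. By Bloch's theorem, $|f'/f|$ is bounded on the disc of radius $1/2$ by a constant depending only on $m$.

(i) Put $\delta_k=e_k(s')-e_k(s)$. Applying this remark to $e_k-e_j$, we get $|\delta_k-\delta_j|\leq C\eps_0|e_k-e_j|$. Let $e_j$ be the point of $X_s$ nearest to $z$. Then $|e_k-e_j|\leq2|z-e_k|$ and $|\nabla\chi_k|\leq4\chi_k/|z-e_j|\leq4/|z-e_k|$. Hence $d\Phi-\mathrm{id}=\sum_k(\delta_k-\delta_j)d\chi_k$ is bounded by $C\eps_0$.

(ii) For $z\notin X_s$, the function $s'\mapsto\mu(s',\Phi_{s,s'}(z))$ is holomorphic without zeros on $6D(s)$, by (i). It is algebraic, of degree bounded independently of $(s,z)$, since $\Phi_{s,s'}(z)$ is an affine combination of the $e_k(s')$ with constant coefficients. The remark applies again.
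\end{proof}

\subsubsection*{The specialization}

Let $b\in\C$ and let $U$ be a union of small disjoint closed discs centered at the points of $X_b$. Let $\Delta_b$ be a small open disc centered at $b$, such that $3\Delta_b\cap\Theta\subset\{b\}$ and $X_s$ stays in a compact subset of the interior of $U$ for $s\in3\Delta_b$. For these $s$, the coverings $\Sigma_s$ are canonically identified outside the interior of $U$. By excision we get a flat, monodromy invariant map
\[
\spc_b\colon\Gamma_s\to H_1(\Sigma_s,\pi^{-1}U;\Z)\simeq\Gamma_b .
\]
It is bijective if $b\in B$. We take the discs $2\Delta_b$, $b\in\Theta$, disjoint from each other and from $\cC$. Finally, we set $Z^0_\gamma=\int_\gamma(\lambda-d\varphi)$. If $\gamma$ is admissible, then for some $k$
\begin{equation}\label{eq:Z0}
Z_\gamma=Z_\gamma^0+\varphi(e_k)-\varphi(x_0).
\end{equation}

\begin{lemma}\label{le:growth}
Let $\gamma$ be a flat section.
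\bnum
\item If $s\to b\in\Theta$ with bounded argument, then $Z_\gamma(s)\to\int_{\spc_b\gamma}\lambda$.
\item If $s\to\infty$ with bounded argument, then $Z^0_\gamma(s)=O(|s|^\kappa)$.
\enum
\end{lemma}

\begin{proof}
Order the points of $X_s$ lexicographically by real and imaginary parts. The polygonal line joining them in this order is simple, and the lifts of its edges form a basis of $\Gamma_s$. A sector is a finite union of connected semi-algebraic sets on which the order is constant, and the basis is flat on each of them. Hence $\gamma$ is a combination of lifted segments with bounded coefficients.

For $s\to\infty$ these segments have length $O(|s|^{1/d})$, and $u-\varphi'(x)=O(|s|^{1/r})$ on them. This gives (ii). For (i), shrink the discs of $U$ to radius $\eps$. The parts of the segments inside $U$ contribute $O(\eps)$. The other parts, moved to $\Sigma_b$ and completed by radii, represent $\spc_b\gamma$. Since $\lambda_i(s,z)\to\lambda_i(b,z)$ uniformly on them, the two periods differ by $O(\eps)+o(1)$.
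\end{proof}

\subsubsection*{The space $W$}

Let $W_\infty$ be the local system of functions on $B$ spanned over $\C$ by $1$ and the $Z^0_\gamma$. Let $W$ be spanned by $W_\infty$, $s$ and the $\varphi(e_k)$. It has finite rank and contains all periods. By Lemma~\ref{le:growth}, the limit $f\mapsto f(b)$ at $b\in\Theta$ is a linear form on $W$, invariant under the local monodromy.

\begin{lemma}\label{le:three}
\bnum
\item Let $s\in B$, $f\in W$, and let $\ell$ be a path in $D(s)$ from the center to the boundary. Then $\sup_{D(s)}|f|\leq C\sup_\ell|f|$.
\item For $b\in\Theta$, $s\in\Delta_b\setminus\{b\}$ and $f\in W$, we have $|f(b)|\leq C\sup_{D(s)}|f|$.
\item Let $t$ range over a compact subset of $\C\setminus\cT$. There is $c>0$ such that, for $s\notin\bigcup_{b\in\Theta}\Delta_b$, $\gamma$ admissible and $\xi\in\C$,
\[
\sup_{s'\in D(s)}|Z_\gamma(s')-ts'-\xi|\geq c(1+|s|).
\]
\enum
\end{lemma}

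\begin{proof}
We use the theorems of Fuchs and Frobenius \cite{I}. A space of dimension $m$ of multivalued functions near $w=0$, of moderate growth and stable under monodromy, is the kernel of an operator
$\cL=(w\partial_w)^m+\sum_{k<m}c_k(w)(w\partial_w)^k$
with $c_k$ holomorphic at $0$. For each root $\mu$ of the indicial polynomial, the space contains a function equivalent to $w^\mu$. We take $w=s-b$ or $w=1/s$. In both cases the radius of $D(s)$ is comparable to $1$ in the coordinate $\log w$, so that $|\cL f(s)|\leq C\sup_{D(s)}|f|$ by Cauchy's inequalities.

(i) We have $\sup_{2D(s)}|f|\leq C\sup_{D(s)}|f|$. Near $\Theta\cup\{\infty\}$ this follows from the equation for $W$, whose coefficients are bounded in the coordinate $\log w$. Elsewhere it follows by compactness, since $W$ has finite rank. If (i) were false, we would obtain by rescaling and by Montel's theorem a non-zero holomorphic function on the disc of radius $2$, with a zero on each circle of radius $\leq1$ centered at $0$. This is impossible.

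(ii) Let $\cL$ have kernel $\{f\in W;\ f(b)=0\}$. Then $0$ is not a root of the indicial polynomial, so $c_0(0)\neq0$. Since $\cL f=c_0f(b)$ on $W$, the inequality holds near $b$. It extends to the rest of $\Delta_b$ by compactness.

(iii) By \eqref{eq:Z0}, the function is congruent to some $\varphi(e_k)-ts$ modulo $W_\infty$. As $t\notin\cT$, the latter is a Puiseux series at infinity of degree $\geq1$, whose leading coefficient is bounded below. Let $\cL$ have kernel $W_\infty$ near infinity. By Lemma~\ref{le:growth}, the roots of its indicial polynomial correspond to powers $s^\mu$ with $\operatorname{Re}\mu\leq\kappa<1$. Hence $|\cL(\varphi(e_k)-ts)|\geq c|s|$ for large $s$, which proves the claim there. In particular no germ of $\varphi(e_k)-ts$ belongs to $W_\infty$, and the claim for the remaining $s$ follows by compactness.
\end{proof}

By (iii), $Z_\gamma'-t$ does not vanish identically if $\gamma$ is admissible and $t\notin\cT$. Hence $\Omega_t$ is countable.

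\subsubsection*{Test forms and the mass}

Let $\alpha$ be a smooth closed $1$-form on $\Sigma_s\setminus\pi^{-1}T_s$. We denote by $\alpha_i$ its expressions on the sheets, which are forms in the $z$-plane, and we put $\alpha_{ij}=\alpha_i-\alpha_j$. The function
\[
\rho(s,z)=\Bigl(\sum_{e\in T_s}|z-e|^{-2}\Bigr)^{-1/2}
\]
is smooth on $Y$, is $1$-Lipschitz in $z$, and satisfies $c\operatorname{dist}(z,T_s)\leq\rho\leq\operatorname{dist}(z,T_s)$. By \eqref{eq:local} and the behavior at infinity,
\begin{equation}\label{eq:harnack}
\rho\,|\partial_z\lambda_{ij}|\leq C_K|\lambda_{ij}|\qquad(s\in K).
\end{equation}

Fix a covering of $B$ by discs $\Delta_b$, $b\in B$, such that the $2\Delta_b$ are locally finite in $B$, and add to it the $\Delta_b$, $b\in\Theta$. For each of these $b$, choose closed forms $\alpha^{b,1},\alpha^{b,2},\dots$ representing a basis of $H^1(\Sigma_s,\pi^{-1}U;\R)$. We take them independent of $s\in2\Delta_b$, zero near $\pi^{-1}U$, and equal to constant multiples of $d\arg z$ near infinity. Outside $U$ the $|\lambda_i|$ and $|\lambda_{ij}|$ are bounded below. After scaling, we may thus assume that these forms satisfy $|\alpha_i|\leq|\lambda_i|$ and $|\alpha_{ij}|\leq|\lambda_{ij}|$.

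\begin{definition}
For $s\in B$, the set $\cA_s$ of \emph{test forms} consists of the $\alpha^{b,k}$ with $s\in2\Delta_b$ and of the forms $\Phi_{s,s'}^*\lambda$ with $s'\in3D(s)$. The \emph{mass} of $\gamma\in\Gamma_s$ is $\|\gamma\|_s=\sup_{\alpha\in\cA_s}|\int_\gamma\alpha|$.
\end{definition}

Note that $\lambda\in\cA_s$. By Lemma~\ref{le:phi} and \eqref{eq:harnack}, and since $\rho|\nabla^2\Phi_{s,s'}|\leq C_K$, all test forms satisfy
\begin{equation}\label{eq:test}
|\alpha_i|\leq C|\lambda_i|,\qquad|\alpha_{ij}|\leq C|\lambda_{ij}|,\qquad
\rho\,|\nabla\alpha_{ij}|\leq C_K|\lambda_{ij}|\quad(s\in K).
\end{equation}
It is essential that the first two constants do not depend on $K$. The following properties are immediate from the definition.
\begin{enumerate}
\item[(M1)] $|Z_\gamma|\leq\|\gamma\|_s$ on $3D(s)$.
\item[(M2)] For $s\in2\Delta_b$, a fixed norm of $\spc_b\gamma$ is bounded by $\|\gamma\|_s$. In particular, the classes of bounded mass over $K$ form a relatively compact subset of the local system.
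\item[(M3)] There is $m_K>0$ such that each $s\in K$ lies in a disc $\Delta_b$, $b\in B$, with $\max_k|\int_\gamma\alpha^{b,k}|\geq m_K$ for all $\gamma\neq0$. In particular $\|\gamma\|_s\geq m_K$.
\end{enumerate}

\section{The confinement of the energy}

Fix a path $(t(\tau),\xi(\tau))$, $0\leq\tau\leq L$, in $(\C\setminus\cT)\times\C$, with $|\dot t|+|\dot\xi|\leq1$. Fix also a constant $C_0$. The next definition describes what will remain of a trajectory of our flow when one only records the energy and the homology class.

\begin{definition}\label{def:shadow}
A \emph{$\delta$-shadow} consists of a non-empty compact set $E\subset[0,L]$, a path $s\colon[0,\max E]\to B$, and admissible classes $\gamma(\tau)\in\Gamma_{s(\tau)}$, $\tau\in E$. We ask that $s(0)\in\cC$, that $s$ be locally constant outside $E$, and that $\gamma$ be locally flat on $E$. By compactness, $\gamma$ then jumps across finitely many gaps of $E$. We ask moreover:
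\bnum
\item $\gamma(\min E)$ has mass $\leq C_0(1+|s(0)|)(1+L)$,
\item the jump across a gap $(\tau',\tau'')$ has mass $\leq C_0(1+|s(\tau')|)(\tau''-\tau')$,
\item the function $f_\tau(s)=Z_{\gamma(\tau)}(s)-t(\tau)s-\xi(\tau)$ satisfies $|f_\tau(s(\tau))|\leq\delta$ for $\tau\in E$.
\enum
\end{definition}

\begin{proposition}\label{pro:confine}
Assume that the path avoids $\Omega$. There exist $\delta,c_0>0$ and a compact set $K_0\subset B$ such that every $\delta$-shadow satisfies $s(\tau)\in K_0$ and $|f_\tau'(s(\tau))|\geq c_0$ for all $\tau\in E$.
\end{proposition}

\begin{proof}
Let $\cP$ be the covering space of $B$ formed by the germs $(s,Z_\gamma)$ with $\gamma$ admissible. Cut a shadow into consecutive \emph{steps}, the first of which starts at $\min E$. A step which starts at $\tau_0$, with $s_0=s(\tau_0)$, ends at the first time $\tau_1$ when $s$ reaches the boundary of $D(s_0)$. These times belong to $E$. The last step may be incomplete.

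(i) During a step we have $D(s_0)\subset3D(s(\tau))$. By (M1) and the bound on the jumps,
$|f_\tau-f_{\tau_0}|\leq C(1+|s_0|)(\tau-\tau_0)$ on $D(s_0)$.
Each value of $s$ is taken at a time $\tau\in E$, and there $|f_\tau(s(\tau))|\leq\delta$. For a complete step, Lemma~\ref{le:three}~(i) therefore gives
\begin{equation}\label{eq:step}
\sup_{D(s_0)}|f_{\tau_0}|\leq C\bigl(\delta+(1+|s_0|)(\tau_1-\tau_0)\bigr).
\end{equation}

(ii) The steps which start in a given compact subset of $\cP$ stay in a compact subset of $\cP$. Indeed, $s$ stays in a compact subset of $B$ and the total mass of the jumps is bounded. By (M3) their number is bounded, and we apply (M2). Since the first step starts in a compact set, the first $n$ steps of all shadows stay in a compact set depending only on $n$.

(iii) Call a step \emph{outer} if $s_0\notin\bigcup_{b\in\Theta}\Delta_b$. By \eqref{eq:step} and Lemma~\ref{le:three}~(iii), there are $\delta_0,c_1>0$ such that a complete outer step of a $\delta_0$-shadow lasts at least $c_1$. Hence the number of outer steps is bounded. The other steps form \emph{runs}, maximal sequences of consecutive steps starting in the same $\Delta_b$, $b\in\Theta$. A run stays in $2\Delta_b$ and is preceded by an outer step, so the number of runs is bounded as well.

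(iv) Suppose that, in all $\delta_j$-shadows, the first $j$ runs contain a bounded number of steps. This is true for $j=0$. By (ii), the next run starts in a compact subset of $\cP$. If it takes place at $b$, the initial value of $Z_\gamma(b)$ thus lies in a finite set. By (M2), the sum of the specializations of the jumps made during the run stays in a finite subset of $\Gamma_b$. By Lemma~\ref{le:growth}, $Z_{\gamma(\tau)}(b)$ stays in a finite set, independent of the shadow.

As the path avoids the lines (b) of $\Omega$, we get a lower bound $|f_\tau(b)|\geq c'>0$ throughout the run. By Lemma~\ref{le:three}~(ii) and \eqref{eq:step}, for a small enough $\delta_{j+1}\leq\delta_j$, the duration of the complete steps of this run is bounded below in all $\delta_{j+1}$-shadows. Their number is then bounded.

(v) By induction, for $\delta$ small the total number of steps is bounded, and all $\delta$-shadows stay in a compact subset of $\cP$. The function $|Z(s)-t(\tau)s-\xi(\tau)|+|Z'(s)-t(\tau)|$ does not vanish on the product of this set with $[0,L]$, since the path avoids the curves (a) of $\Omega$. It is thus at least $2c_0>0$, and we take $\delta\leq c_0$.
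\end{proof}

\begin{remark}\label{rem:precise}
Let $\cG\subset\cP$ be a closed set containing all germs met by $\delta_0$-shadows. The proof only requires the path to avoid the points (a) given by the germs in $\cG$, and the lines (b) given by the germs in $\cG$ lying over $2\Delta_b$. The constants in (i)--(iii) depend on the path only through $L$ and the range of $t$.
\end{remark}

\section{Coloured paths}

\begin{definition}
A \emph{coloured path} consists of $s\in B$, a numbering of the sheets at $x_0$, a Lipschitz map $z\colon[0,1]\to\C\setminus T_s$ with $z(0)=x_0$, and a step function $\iota\colon[0,1]\to\{1,\dots,r\}$, the colour. The sheets are numbered along $z$ by continuity. We set
\[
I_\alpha=\int_0^1\alpha_{\iota(\sigma)}(z(\sigma))[z'(\sigma)]\,d\sigma,\qquad g=I_\lambda .
\]
\end{definition}

None of the estimates below depends on the number of changes of colour.

Fix an integer $N\geq2$. We define two deformations of $z$. The first one stretches each colour against the others, wherever several colours are present. For $1\leq k<N$, let $J_k=[\frac{k-1}N,\frac{k+1}N]$. Let $\mu_i(\sigma)$ be $N/2$ times the measure of $J_k\cap[0,\sigma]\cap\{\iota=i\}$, and let $m_i=\mu_i(1)$, so that $\sum m_i=1$. Set
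\[
h_k(\sigma)=\sum_{i\neq j}\frac{\overline{\lambda_{ij}}}{|\lambda_{ij}|}\,m_j\,\mu_i(\sigma),\qquad
Q_k=\rho\sum_{i<j}m_im_j|\lambda_{ij}|,
\]
where $\rho$ and $\lambda_{ij}$ are evaluated at $z(k/N)$. By antisymmetry, $h_k$ is supported in $J_k$. Put $h=\sum_kh_k$. The second deformation moves the free end: $h_0(\sigma)=\max(0,1-N(1-\sigma))$. Both $h$ and $h_0$ are bounded by $2$, and their derivatives by $N$.

We write $\rho h$ for $\sigma\mapsto\rho(s,z(\sigma))h(\sigma)$. Let $A$ and $A_0$ be the derivatives of $g$ in the directions $\rho h$ and $\rho h_0$, and set
\[
Q=(|A|^2+|A_0|^2)^{1/2}.
\]

\begin{lemma}\label{le:colour}
There is a constant $C_1$ with the following property. For each $K$ there exist $\eps,\eta_K,C_K>0$ such that, for all $N\geq2$ and all coloured paths with $s\in K$ and $|z'|\leq\eps N\rho(s,z)$:
\bnum
\item for $\alpha\in\cA_s$ and $\omega\in\C$, the derivatives of $I_\alpha$ in the directions $\omega\rho h$ and $\omega\rho h_0$ are bounded by $C_1|\omega|Q$,
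\item if $Q\leq\eta_K$, there is an admissible class $\gamma$ such that $|I_\alpha-\int_\gamma\alpha|\leq C_KQ$ for all $\alpha\in\cA_s$.
\enum
\end{lemma}

\begin{proof}
By \eqref{eq:harnack}, the functions $\rho$ and $\lambda_{ij}$ vary on $J_k$ by a factor $1+O(C_K\eps)$. We take $\eps$ so small that $C_K\eps$ is small. Let $j_k$ be a most frequent colour on $[\frac{k-1}N,\frac kN]$, $1\leq k\leq N$. In $J_k$, the colours $j=j_k$ and $j=j_{k+1}$ have $m_j\geq1/2r$. For these $j$ it follows that
\begin{equation}\label{eq:window}
\int_{J_k}N\rho\,|\lambda_{\iota(\sigma)j}|\,d\sigma\leq CQ_k,\qquad
\bigl(\rho\,|\lambda_{j_kj_{k+1}}|\bigr)(z(k/N))\leq4r^2Q_k .
\end{equation}

(i) Let $v=\omega\rho h_k$ and $j=j_{k+1}$. As $\alpha_j$ is closed, the variation $v$ does not change its integral over $J_k$. The derivative of $I_\alpha$ is thus
\begin{equation}\label{eq:var}
\int_{J_k}\bigl((\nabla_v\alpha_{\iota j})[z']+\alpha_{\iota j}[v']\bigr)\,d\sigma .
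\end{equation}
By \eqref{eq:test} and \eqref{eq:window}, the two terms contribute at most $C_K\eps|\omega|Q_k$ and $C|\omega|Q_k$. For $\alpha=\lambda$ and $\omega=1$, freeze $\rho$ and $\lambda_{\iota j}$ at $z(k/N)$. Up to $O(C_K\eps Q_k)$, the integral \eqref{eq:var} becomes
\[
\rho\sum_{i\neq i'}\lambda_{ij}\frac{\overline{\lambda_{ii'}}}{|\lambda_{ii'}|}m_im_{i'}=Q_k ,
\]
because $\lambda_{ij}-\lambda_{i'j}=\lambda_{ii'}$. Hence $\sum_kQ_k\leq2|A|$ for $\eps$ small, which settles the direction $\omega\rho h$.

For $v=\omega\rho h_0$, the derivative is the sum of \eqref{eq:var}, with $k=N-1$ and $j=j_N$, and of the boundary term $\alpha_j[v(1)]$. Taking $\alpha=\lambda$, we get
\begin{equation}\label{eq:Q}
\sum_kQ_k+\bigl(\rho\,|\lambda_{j_N}|\bigr)(z(1))\leq CQ .
\end{equation}
The bound for a general $\alpha$ follows from \eqref{eq:test}.

(ii) Give the colour $j_k$ to the whole of $[\frac{k-1}N,\frac kN]$. By \eqref{eq:test}, \eqref{eq:window} and \eqref{eq:Q}, this changes $I_\alpha$ by at most $CQ$.

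Suppose that $j_k\neq j_{k+1}$. If $\eta_K$ is small, \eqref{eq:window} forces $z(k/N)$ to be close to a turning point $e$. Insert the segment from $z(k/N)$ to $e$ on the sheet $j_k$, and the opposite segment on the sheet $j_{k+1}$. Its length is at most $C\rho$. By \eqref{eq:local}, $|\lambda_{j_kj_{k+1}}|$ is bounded on it by $C_K$ times its value at $z(k/N)$. The insertion thus changes $I_\alpha$ by at most $C_KQ_k$.

Similarly, by \eqref{eq:Q}, the point $z(1)$ is close to a turning point or to a zero of $\lambda_{j_N}$. Adding the segment to this point changes $I_\alpha$ by at most $C_KQ$. The resulting chain is admissible.
\end{proof}

\section{The flow}\label{sec:flow}

We keep the path $(t(\tau),\xi(\tau))$ and assume that it starts at a point $(t_0,\xi_0)$ close to $0$. We may assume that $C_1$ is larger than $1$ and than the constant $C$ in \eqref{eq:test}, and we take $C_0=4C_1$. In this section we only assume that the conclusion of Proposition~\ref{pro:confine} holds, for some small $\delta$ and some $c_0$, $K_0$.

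Let $K$ be a compact neighborhood of $K_0\cup\cC$ in $B$, and let $\eps,\eta_K,C_K$ be given by Lemma~\ref{le:colour}. Choose $\eta\leq\eta_K/2$ so small that $\eta'=2C_K\eta$ satisfies
\begin{equation}\label{eq:eta}
\eta'\leq\min\bigl(1,\ \delta/2,\ m_K/4,\ \tfrac12c_0\eps_0\operatorname{dist}(K,\Theta)\bigr).
\end{equation}
Let $\vartheta$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $[0,\eta]$ and to $0$ on $[2\eta,\infty)$. For a coloured path, set
\[
w=\dot\xi+\dot t\,s,\qquad G=\partial_{s'}I_{\Phi_{s,s'}^*\lambda}\big|_{s'=s}-t .
\]
Thus $G$ is the derivative of $g-ts$ when $s$ moves with speed $1$ and $z$ with speed $H(s,z)$. Keeping the colour $\iota$ fixed, we consider the equations
\begin{equation}\label{eq:flow}
\left\{
\begin{aligned}
\dot s&=w\,\vartheta(Q)\,\frac{\overline G}{\max(|G|,c_0/2)^2},\\
\dot z&=\dot s\,H(s,z)+w\,(1-\vartheta(Q))\,\frac{\overline A\,\rho h+\overline{A_0}\,\rho h_0}{Q^2}.
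\end{aligned}\right.
\end{equation}
Here $h,h_0,A,A_0,Q$ are computed with $N=\lceil N_0e^{\Lambda\tau}\rceil$, where $N_0\geq2$ and $\Lambda$ are chosen below. The initial data are the paths \eqref{eq:initial}, with $\iota=i_k$ on $(\sigma_{k-1},\sigma_k)$.

\begin{proposition}\label{pro:flow}
For $N_0$ and $\Lambda$ large enough, the solutions exist on $[0,L]$. Uniformly with respect to the word $\bi$ and to the initial data:
\bnum
\item the points $(s,z(\sigma))$ stay in a compact subset of $Y$, and $z'$ is bounded,
\item $|g-ts-\xi|=\delta/4$,
\item $s$ and the $z(\sigma_k)$ are Lipschitz functions of each of the parameters $s(0),\theta,\sigma_1,\dots,\sigma_{n-1}$ and $\tau$.
\enum
\end{proposition}

\begin{proof}
(a) For a fixed colour, the right-hand side of \eqref{eq:flow} is locally Lipschitz on an open subset of $\C\times W^{1,\infty}$, and measurable in $\tau$. So local solutions exist. As long as $s\in K$, the speed $\dot s$ and the coefficients of $\rho h$ and $\rho h_0$ are bounded independently of $N$. Moreover $H$ is Lipschitz in $z$ and $H(s,e_k)=e_k'$. Hence there is $C_*$, independent of $N_0$ and $\Lambda$, such that
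\[
\bigl|\partial_\tau\log|z-e|\bigr|\leq C_*\quad(e\in T_s),\qquad
|\partial_\tau\log\rho|\leq C_*,\qquad
|\partial_\tau z'|\leq C_*(|z'|+N\rho).
\]
The ratio $y=|z'|/(N_0e^{\Lambda\tau}\rho)$ therefore satisfies $\dot y\leq(2C_*-\Lambda)y+2C_*$. Choose $N_0$ such that $y\leq\eps$ initially, and $\Lambda=2C_*(1+1/\eps)$. Then $y\leq\eps$ is preserved. As long as $s\in K$, the solution thus continues to exist, (i) holds, and Lemma~\ref{le:colour} applies.

(b) By \eqref{eq:flow},
\begin{equation}\label{eq:track}
\frac d{d\tau}(g-ts-\xi)=w\,\vartheta(Q)\Bigl(\frac{|G|^2}{\max(|G|,c_0/2)^2}-1\Bigr).
\end{equation}
Let $[0,\tau_*]$ be the largest interval on which $s\in K$ and $|g-ts-\xi|\leq\delta/2$. Let $E$ be the closure of the set of $\tau\leq\tau_*$ where $Q<2\eta$. Outside $E$, the energy is locally constant and \eqref{eq:track} vanishes. Suppose that $E$ is not empty.

Let $\tau\in E$. Then $Q\leq2\eta$, for one of the two adjacent values of $N$ if $N$ jumps at $\tau$. Lemma~\ref{le:colour}~(ii) gives an admissible class $\gamma(\tau)$ with
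\begin{equation}\label{eq:close}
\Bigl|I_\alpha-\int_{\gamma(\tau)}\alpha\Bigr|\leq\eta'\qquad(\alpha\in\cA_s).
\end{equation}
We claim that this is a $\delta$-shadow. The $I_{\alpha^{b,k}}$ are continuous in $\tau$, so $\gamma$ is locally flat by (M3) and \eqref{eq:eta}. Outside $E$, Lemma~\ref{le:colour}~(i) gives $|\dot I_\alpha|\leq2C_1(1+|s|)$. Hence the jump across a gap $(\tau',\tau'')$ has mass at most $2C_1(1+|s|)(\tau''-\tau')+2\eta'$. If the jump is not zero, $2\eta'$ is at most half of its mass. This gives condition (ii) of Definition~\ref{def:shadow}. Condition (i) follows in the same way, since $|I_\alpha|\leq C_1$ initially, by \eqref{eq:initial} and \eqref{eq:test}. Condition (iii) follows from \eqref{eq:close} with $\alpha=\lambda$.

Consequently $s\in K_0$ and $|f_\tau'(s)|\geq c_0$ on $E$. Apply \eqref{eq:close} to the forms $\Phi^*_{s,s'}\lambda$ and use Cauchy's inequality in $s'$. By \eqref{eq:eta} we get $|G-f_\tau'(s)|\leq c_0/2$. Thus $|G|\geq c_0/2$ on $E$, and \eqref{eq:track} vanishes there too.

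In all cases $s(\tau_*)$ is interior to $K$ and $|g-ts-\xi|=\delta/4$ on $[0,\tau_*]$. Hence $\tau_*=L$, which proves (i) and (ii).

(c) Measure the distance between two nearby coloured paths by
\[
|s-\tilde s|+\|z'-\tilde z'\|_{L^1}+\operatorname{meas}\{\iota\neq\tilde\iota\}.
\]
It dominates $\sup|z-\tilde z|$. The integer $N$ is bounded on $[0,L]$. On the set described in (i), $h$ is therefore a Lipschitz function of the coloured path, with values in $W^{1,1}$. The numbers $A$, $A_0$ and $G+t$ are Lipschitz too. Indeed, they are integrals of polynomials in the bounded quantities $z',h,h',h_0,h_0'$ and their conjugates, whose coefficients are smooth in $(s,z)$ for each colour. Hence the right-hand side of \eqref{eq:flow} is Lipschitz with values in $\C\times W^{1,1}$.

Moving one $\sigma_k$ changes $\iota$ on a set whose measure is at most the displacement. Gronwall's lemma, applied to \eqref{eq:initial} and then to \eqref{eq:flow}, gives (iii), since $z'$ is bounded.
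\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Convergence was proved in Lemma~\ref{le:dyson} and countability after Lemma~\ref{le:three}. Consider a path as in the statement. By Proposition~\ref{pro:confine}, the above construction applies.

Setting $z_k=z(\sigma_k)$ at time $\tau$, we get a Lipschitz homotopy $\cZ_\tau$ of the chain $\cZ$ in $M_n$. The faces stay in the hypersurfaces $z_k=z_{k-1}$, on which holomorphic forms of top degree vanish. By Proposition~\ref{pro:flow}~(ii), the integral \eqref{eq:integral} over $\cZ_\tau$ is holomorphic on a ball centered at $(t(\tau),\xi(\tau))$, on which the denominator has modulus at least $\delta/8$. The radius of this ball does not depend on $\bi$, $l$ or $\tau$. By Stokes' formula, these functions are analytic continuations of each other.

By Proposition~\ref{pro:flow}~(iii), the Jacobian matrix of $(s,z_1,\dots,z_n)$ with respect to the $n+1$ parameters of the chain has bounded entries. By Hadamard's inequality, its determinant is at most $C^{n+1}(n+1)^{(n+1)/2}$. The simplex of the $\sigma_k$ has volume $1/(n-1)!$. Hence the integrals are bounded by $C^n/\sqrt{n!}$, where $C$ now depends on the path.

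All derivatives of order $l$ of $F_{\bi,l}$ thus continue along the path with this bound. Those of lower order satisfy the same bound at the starting point. Integrating $l$ times, we find that $F_{\bi,l}$ continues to the same balls, with the bound $e^{L+1}C^n/\sqrt{n!}$. For each $n$ there are at most $r^n(1+n\deg_\hbar P)$ pairs $(\bi,l)$. The series $\sum F_{\bi,l}$ therefore converges normally on the balls, and continues $F$.
\end{proof}

\section{Applications}

\subsubsection*{Endless continuability}

Consider a holomorphic germ in one variable. A \emph{singular point at distance $<L$} is the end of a path of length $<L$ along which the germ continues, except at this end. We say that the germ is \emph{endlessly continuable} if there are finitely many such points for each $L$. It is then endlessly continuable in the sense of \cite{KaS}. The next lemma is a rectifiable version of Khovanskii's theorem on forbidden sets \cite{Kh}.

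\begin{lemma}\label{le:forbidden}
Let $\Xi$ be a countable set which does not contain the base point. If the germ continues along all paths of length $<L$ avoiding $\Xi$, then its singular points at distance $<L$ belong to $\Xi$.
\end{lemma}

\begin{proof}
Let a path of length $<L$ end at a singular point $\xi^*\notin\Xi$. Cut it into a sequence of arcs, each contained in the disc of convergence at its origin, and replace the arcs by chords. Move the vertices one after the other, by small enough amounts, so that the chords avoid $\Xi$. At each stage only countably many directions are excluded. We get a path of length $<L$ which ends at $\xi^*$, avoids $\Xi$ and gives the same continuation. So the germ extends to $\xi^*$, a contradiction.
\end{proof}

\subsubsection*{Schr\"odinger operators}

Let $P=u^2-V(x)$ with $\deg V\geq3$. Then $\cT=\{0\}$, and $\Theta$ is contained in the set of the numbers $-V(c)$ and $u_0^2-V(c)$, where $c$ is $x_0$ or a critical point of $V$.

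\begin{theorem}\label{th:schr}
Assume that the critical points of $V$ are non-degenerate, and that two of them have the same value only if $V$ is even and they are opposite. Fix $x_0$. Take $u_0$ outside a countable set, and then $t$ outside a countable set. Then every determination of $F(t,\cdot)$, obtained by continuation of $F$ in $\C^2$, is endlessly continuable. Each of its singular points is either of type {\rm(b)} in Definition~\ref{def:omega}, or equal to
\[
\int_\gamma(u-u_0)\,dx-ts,
\]
where $\gamma$ is a complex trajectory of energy $s$ and duration $t$ from $x=x_0$ to $u=u_0$.
\end{theorem}

\begin{proof}
We assume that $t\neq0$, that $u_0\neq0$, and that none of $V(x_0)$, $V(x_0)-u_0^2$, $V(c)-u_0^2$ ($c$ critical) is a critical value of $V$. There is a single point above each turning point, so an admissible class is the class of one path. Call it \emph{true} if this path ends on $u=u_0$ and \emph{false} if it ends on $u=0$. Let $\Xi'$ be the set of points of $\Omega_t$ of type (a) given by false classes.

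(i) \emph{A second exceptional set.} The exchange of $x$ and $u$ reverses the product $\star$. Hence $F$ is also the function associated with $P(u,x)$ at the point $(u_0,x_0)$. This polynomial is superquadratic, so Theorem~\ref{th:main} holds with a second set $\widetilde\Omega$. In the original coordinates, $\widetilde\Omega$ is defined by periods $\widetilde Z=\int(x-x_0)du$ over broken paths starting at a point $(y,u_0)\in\Sigma_s$.

Let us show that $\Xi'\cap\widetilde\Omega_t=\emptyset$. The periods are holomorphic in $(s,u_0)$ outside an algebraic curve. The breaks and the ends of the paths defining $\widetilde Z$ do not depend on $u_0$, so $\partial_{u_0}\widetilde Z=x_0-y$. For a false class ending at $(e,0)$ we have $\partial_{u_0}Z=x_0-e$. As $u_0\neq0$, we have $y\neq e$, and these functions are distinct. Cover their domain by countably many bidiscs. On each of them there are countably many pairs of branches. Hence, for $u_0$ outside a countable set, no false $Z$ equals a $\widetilde Z$ as a germ in $s$.

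If $Z''\equiv0$, the set (a) defined by $Z$ is a point. Otherwise it is a curve on which $d\xi/dt=-s$. Such a curve is not a line, and any of its arcs determines $Z=\xi+ts$. In both cases, for a false class, this set meets $\widetilde\Omega$ in countably many points. We exclude the corresponding values of $t$.

Any determination of $F(t,\cdot)$ is reached by a polygonal path on which the time does not vanish. After a generic small translation in $\xi$, this path avoids $\Omega\cup\widetilde\Omega$. We fix it. By Theorem~\ref{th:main} and Lemma~\ref{le:forbidden}, the singular points lie in $\Omega_t\cap\widetilde\Omega_t$, hence outside $\Xi'$. This proves the last assertion.

(ii) \emph{The germs met in a run.} Extend the fixed path by an arbitrary path of length $<L$ in the variable $\xi$, and consider all $\delta_0$-shadows of all these extensions.

Let $b\in\Theta$. Two classes with the same boundary and the same specialization differ by a cycle in $\pi^{-1}U$, that is, by vanishing cycles. If $-b$ is not a critical value of $V$, there are none, and we put $\nu=0$. Otherwise, by the hypothesis on $V$, their periods are the integer multiples of a single function $\nu$. It is holomorphic with a simple zero at $b$, and we may assume that it is a coordinate on $3\Delta_b$.

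Consider the runs at $b$ which start in a given compact subset of $\cP$. Represent their initial germs by admissible classes taken from a compact set, and add the jumps to these classes. The resulting classes have bounded specialization, by (M2). Their boundary is bounded too, since the sum of the jumps is a difference of two paths. Hence the germs met in these runs form, above each $s$, a bounded number of cosets modulo $\Z\nu$. More precisely, they lie in a finite family of cosets which is stable under monodromy.

(iii) \emph{The outer steps.} Suppose that such a run is followed by another step. Its last step is then complete, and starts at a distance from $b$ which is bounded below. By \eqref{eq:step}, $Z_\gamma$ is bounded on the corresponding disc, which bounds the multiple of $\nu$. So this step starts in a compact subset of $\cP$, and hence ends in one.

The number of outer steps is bounded. By induction, they all stay in one compact subset of $\cP$. In Remark~\ref{rem:precise} we may therefore take for $\cG$ the union of a compact set and of finitely many cosets over the closures in $B$ of the punctured discs $2\Delta_b$, $b\in\Theta$.

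(iv) \emph{Finiteness.} As $\nu(b)=0$, the set $\cG$ gives finitely many points of type (b) in $\Omega_t$. Its compact part gives finitely many points of type (a), since $Z'-t\not\equiv0$. The same holds over $2\Delta_b$ when $\nu=0$, the germs being then finitely many convergent Puiseux series.

There remain the cosets, with $\nu\neq0$, which contain the period $Z$ of a true class. By our assumptions on $(x_0,u_0)$, the ends of this class are single-valued near $b$. The monodromy thus adds $k\nu$ to $Z$, for some $k\in\Z$. Since $Z$ is bounded,
\[
Z-ts=\phi(\nu)+\frac k{2i\pi}\,\nu\log\nu
\]
with $\phi$ holomorphic on $\nu(3\Delta_b)$. At a critical point of $Z+n\nu-ts$, $n\in\Z$, we have
\[
\nu^k\exp\bigl(k+2i\pi\phi'(\nu)\bigr)=1 .
\]
This is not an identity. Otherwise $k=0$ and $\phi'$ is constant, so that $s\in W_\infty$, contrary to Lemma~\ref{le:growth}~(ii). The equation has therefore finitely many solutions over the closure of $2\Delta_b$. Each of them determines the germ $Z+n\nu$, hence the critical value.

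We have found a finite set $\Xi_L$ such that the points of $\Omega_t$ given by $\cG$ lie in $\Xi_L\cup\Xi'$. By Remark~\ref{rem:precise} and Section~\ref{sec:flow}, the chosen determination continues along all paths of length $<L$ which avoid this union. By Lemma~\ref{le:forbidden} and by (i), its singular points at distance $<L$ lie in $\Xi_L$.
\end{proof}

\begin{example}
Theorem~\ref{th:schr} applies to the cubic oscillator $V=x^2+x^3$, to the quartic oscillator $V=x^2+x^4$ and to the double well $V=(x^2-1)^2$. By \eqref{eq:shift}, a trajectory with action $S_\gamma$ can only contribute the singular point $S-S_\gamma$ to $\widehat a$. This corresponds to the term $e^{S_\gamma/\hbar}$ in the formula of Balian and Bloch.

For the oscillators of Example~\ref{ex:super}~(iii), $e^{xu/\hbar}\Exp$ is the perturbative Feynman path integral in the holomorphic representation, as recalled in \cite{DS}, where the harmonic case is computed. Theorem~\ref{th:main} shows that it is resurgent, in the sense of \cite{KoS} and along rectifiable paths, for every polynomial potential of degree at least $3$.
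\end{example}

\end{document}
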